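\documentclass{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tor}{\mathrm{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of duality for the secondary pairing between $K$-theory and $K$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $K$-homology class of a separable $C^*$-algebra that pairs trivially with $K$-theory still determines a $\Q/\Z$-valued character on the torsion in $K$-theory of the other degree. Willett showed that under the UCT this secondary pairing becomes a topological isomorphism once the closure of zero is divided out. His proof goes through Bockstein operations and the topological form of the universal multicoefficient theorem.

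We give a short direct proof, which needs the UCT only for coefficient algebras with divisible $K$-theory, together with the description of convergent sequences in $K$-homology. Willett's exact sequence for total $K$-theory then follows as a consequence.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a separable $C^*$-algebra and let $i\in\{0,1\}$. The $K$-homology group $K^i(A)$ carries a natural group topology, which may fail to be Hausdorff. Its quotient by the closure of zero is written $KL^i(A)$, as in the work of R\o{}rdam \cite{Rordam} and Dadarlat \cite{Dadarlat}. The first invariant of a class in this group is its image under the primary, or index, pairing
\[
\gamma:KL^i(A)\to \Hom(K_i(A),\Z).
\]
Write $kl^i(A)$ for the kernel of $\gamma$, and $\tor G$ for the torsion subgroup of an abelian group $G$. Willett \cite[Theorem 1.1]{Willett} introduced a secondary invariant on $kl^i(A)$ and showed that, under the UCT, it describes this kernel completely. Our purpose is to give a simpler proof of his theorem.

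\begin{theorem}[Willett]\label{main}
For every separable $C^*$-algebra $A$ and $i\in\{0,1\}$, there is a continuous homomorphism
\[
\delta:kl^i(A)\to \Hom(\tor K_{1-i}(A),\Q/\Z),
\]
which is natural for $KK$-classes, and so for $*$-homomorphisms. The target has the topology of pointwise convergence.

When $A$ satisfies the UCT, $\delta$ is an isomorphism of topological groups. In that case a class $x\in KL^i(A)$ is zero precisely when $\gamma(x)=0$ and $\delta(x)=0$.
\end{theorem}

The map $\delta$ that we use is the one in \cite[Definition 3.1]{Willett}. As that paper points out, parts of the theorem are implicit in work of Brown-Douglas-Fillmore \cite{BDF} and Brown \cite{Brown}.

The proof in \cite{Willett} first finds generators for the category $\Lambda$ of Bockstein operations. It uses them to locate $\Hom(\tor K_1(A),\Q/\Z)$ inside the group $\Hom_\Lambda(\underline{K}(A),\underline{K}(\C))$ of morphisms of total $K$-theory. It then invokes Dadarlat's theorem \cite[Theorem 4.1]{Dadarlat} that this last group is topologically isomorphic to $KL^0(A)$, a topological refinement of the Dadarlat-Loring universal multicoefficient theorem \cite{DL}. One could also start from Schochet's identification of the closure of zero with a group of pure extensions \cite[Theorem 3.3]{Schochet}, which rests on $KK$-filtrations and a Milnor exact sequence. More recent descriptions of the closure of zero by Milnor sequences are due to Willett-Yu \cite{WY} and Carri\'{o}n \cite{Carrion}. None of these results is used below.

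\subsection{The idea of the proof}

Take $i=0$ and $G=K_1(A)$. Rather than map $K$-homology into a larger invariant, we map a simple group onto the kernel of the primary pairing. The UCT and one mapping cone show that this kernel is a continuous image of $\Hom(G,\Q/\Z)$, and that characters which lift to $\Q$ go to zero. Under this parametrization $\delta$ is restriction to $\tor G$, up to a fixed automorphism of $\Q/\Z$.

What remains is an elementary fact. A character of a finitely generated abelian group that vanishes on torsion lifts to $\Q$. Applied to the finitely generated subgroups of $G$, this proves at once that $\delta$ is injective and that it is open.

\subsection{Outline of the paper}

Section \ref{prelim} fixes notation and states the background results we use. Section \ref{pairing} contains the whole proof of Theorem \ref{main}. Section \ref{total} is a supplement, in which we deduce the exact sequence for total $K$-theory of \cite[Theorem 3.13]{Willett} without computing generators of $\Lambda$.

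\subsection{Acknowledgements}

The pairing, the theorem, and the statements of Corollary \ref{dual} and Theorem \ref{totk} come from \cite{Willett}. Resolving the coefficient algebra by algebras with divisible $K$-theory is the method of Rosenberg and Schochet \cite{RS}. The device of proving convergence by applying a coefficient theorem to an algebra of sequences is borrowed from Dadarlat's approach \cite{Dadarlat} to the multicoefficient theorem, which builds on an idea of Pimsner. The contribution here is to combine these two devices so that total $K$-theory, pure extensions and Milnor sequences all become unnecessary.

\section{Preliminaries and notation}\label{prelim}

All $C^*$-algebras are separable, so their $K$-groups are countable. Tensor products are minimal, and $SA=C_0(0,1)\otimes A$. We use the basic properties of $KK$-theory as in \cite{Blackadar}. Kasparov products are written as compositions, and $\alpha_*$ is the map on $K$-theory induced by a $KK$-class $\alpha$. We will often use that classes of the forms $\alpha\otimes 1$ and $1\otimes\alpha'$ commute when $\alpha$ is even.

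By definition $K^0(A)=KK(A,\C)$ and $K^1(A)=K^0(SA)$. The primary pairing is $\gamma(x)=x_*:K_i(A)\to\Z$, and $k^i(A)$ is its kernel in $K^i(A)$. Suspension exchanges the two $K$-groups and preserves the UCT, so \emph{it suffices to treat $i=0$}, which we do from now on.\footnote{Naturality for odd classes is covered in the same way, as $KK^1(A,B)=KK(SA,B)$.}

Groups of homomorphisms have the topology of pointwise convergence, with the target discrete. Thus a basic neighborhood of zero in $\Hom(G,M)$ consists of the maps that vanish on a given finitely generated subgroup of $G$. If $G$ is countable, this topology is first countable.

We need three background results.

\paragraph{The topology on $K$-homology.}
Let $c_0=C_0(\N)$, and let $p_n:c_0\to\C$ be evaluation at $n$. For any $B$, the maps $p_n\otimes 1_B$ identify $K_*(c_0\otimes B)$ with $\bigoplus_n K_*(B)$. The topology on $K^0(A)$ comes from an invariant pseudometric, and by \cite[Theorem 3.5]{Dadarlat} it satisfies \emph{Pimsner's condition}:\footnote{The reference has $y\in KK(A,C(\N\cup\{\infty\}))$, with value zero at $\infty$. The two forms are equivalent by split exactness of $KK$.}
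\begin{equation}\label{pimsner}
x_n\to 0\quad\Longleftrightarrow\quad \text{there is } y\in KK(A,c_0)\text{ with } p_n\circ y=x_n\text{ for all } n.
\end{equation}
This holds for all separable $A$ and has nothing to do with the UCT. As it determines the topology, the reader may take it as the definition.

\paragraph{The UCT.}
If $A$ satisfies the UCT of \cite{RS}, then for every $B$ there is an exact sequence
\begin{equation}\label{uct}
0\to\Ext(K_{*+1}(A),K_*(B))\to KK(A,B)\to\Hom(K_*(A),K_*(B))\to 0,
\end{equation}
in which the surjection is $\alpha\mapsto\alpha_*$. For Theorem \ref{main} we need only the case where $K_*(B)$ is divisible. The $\Ext$ term then vanishes, so every graded homomorphism $K_*(A)\to K_*(B)$ is induced by exactly one $KK$-class.

\paragraph{A mapping cone.}
Let $Q$ be the universal UHF algebra, so that $K_*(A\otimes Q)=K_*(A)\otimes\Q$ naturally in $A$. The mapping cone of the unital map $\iota:\C\to Q$ is
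\[
D=\{f\in C([0,1],Q)\mid f(0)=0,\ f(1)\in\C 1\}.
\]
Evaluation at $1$ gives an extension
\begin{equation}\label{cone}
0\to SQ\xrightarrow{\ j\ } D\xrightarrow{\ e\ }\C\to 0.
\end{equation}
Its six-term sequence shows that $K_0(D)=0$, and identifies $j_*:K_1(SQ)\to K_1(D)$ with the quotient map $q:\Q\to\Q/\Z$. For any $A$, the sequence
\begin{equation}\label{puppe}
KK(A,D)\xrightarrow{\ e\circ-\ }KK(A,\C)\xrightarrow{\ \iota\circ-\ }KK(A,Q)
\end{equation}
is exact, being part of the mapping cone sequence \cite[Theorem 19.4.3]{Blackadar}.

\section{The secondary pairing}\label{pairing}

\subsection{Definition of the pairing}

Tensor line \eqref{cone} with $A$ and take $K$-theory. Up to sign, the boundary map out of $K_1(A)$ is the canonical map $K_1(A)\to K_1(A)\otimes\Q$, whose kernel is $\tor K_1(A)$. We obtain an exact sequence
\begin{equation}\label{bock}
K_0(A)\otimes\Q\xrightarrow{(1\otimes j)_*}K_1(A\otimes D)\xrightarrow{\ \beta_A\ }\tor K_1(A)\to 0,
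\qquad \beta_A=(1\otimes e)_*,
\end{equation}
which is natural for $KK$-classes. A class $x\in K^0(A)$ induces a map
\[
(x\otimes 1_D)_*:K_1(A\otimes D)\to K_1(D)=\Q/\Z.
\]
Its composition with $(1\otimes j)_*$ is $q\circ(\gamma(x)\otimes\mathrm{id}_\Q)$. So if $\gamma(x)=0$, it factors uniquely through $\beta_A$.

\begin{definition}\label{def}
For $x\in k^0(A)$, let $\delta(x):\tor K_1(A)\to\Q/\Z$ be the homomorphism such that
\[
\delta(x)\circ\beta_A=(x\otimes 1_D)_*.
\]
\end{definition}

Clearly $\delta$ is additive. The next proposition gives the first half of Theorem \ref{main}.

\begin{proposition}\label{basic}
\begin{enumerate}[(i)]
\item\label{nat} If $\alpha\in KK(A,B)$ and $x\in k^0(B)$, then $x\circ\alpha\in k^0(A)$ and $\delta(x\circ\alpha)=\delta(x)\circ\alpha_*$ on $\tor K_1(A)$.
\item\label{cts} For any $B$ and $z\in K_*(A\otimes B)$, the map $x\mapsto(x\otimes 1_B)_*z$ from $K^0(A)$ to the discrete group $K_*(B)$ is continuous.
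\item\label{desc} The maps $\gamma$ and $\delta$ are continuous, and they descend to $KL^0(A)$ and to $kl^0(A)=k^0(A)/\overline{\{0\}}$ respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Part \eqref{nat} follows from $(x\circ\alpha)_*=x_*\circ\alpha_*$ and
\[
\delta(x\circ\alpha)\circ\beta_A=\delta(x)\circ\beta_B\circ(\alpha\otimes 1_D)_*=\delta(x)\circ\alpha_*\circ\beta_A.
\]
For \eqref{cts}, let $x_n\to 0$ and choose $y$ as in line \eqref{pimsner}. The elements $(x_n\otimes 1_B)_*z$ are the coordinates of $(y\otimes 1_B)_*z\in\bigoplus_n K_*(B)$, so they are eventually zero. For \eqref{desc}, apply \eqref{cts} with $B=\C$ and $B=D$. As $\gamma$ and $\delta$ have Hausdorff targets, both vanish on $\overline{\{0\}}$.
\end{proof}

We will need the value of $\delta$ on just one class, the evaluation map $e$. It lies in $k^0(D)$ because $K_0(D)=0$.

\begin{lemma}\label{theta}
The map $\theta:=\delta(e):\Q/\Z\to\Q/\Z$ is an automorphism.
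\end{lemma}

\begin{proof}
As $K_0(D)=0$, line \eqref{bock} shows that $\beta_D=(1\otimes e)_*:K_1(D\otimes D)\to\Q/\Z$ is bijective. Exchanging the tensor factors, so is $(e\otimes 1)_*$. By definition, $\theta=(e\otimes 1)_*\circ\beta_D^{-1}$.
\end{proof}

\subsection{The pairing in the presence of the UCT}

In this subsection $A$ satisfies the UCT, and $G=K_1(A)$. If $B$ is one of $SQ$, $D$ or $c_0\otimes D$, then $K_0(B)=0$ and $K_1(B)$ is divisible. Hence each homomorphism $\chi:G\to K_1(B)$ is induced by a unique class $\widehat{\chi}\in KK(A,B)$. Define a homomorphism
\[
b:\Hom(G,\Q/\Z)\to k^0(A),\qquad b(\chi)=e\circ\widehat{\chi}.
\]
Proposition \ref{basic} \eqref{nat} shows that $b$ does take values in $k^0(A)$, and that
\begin{equation}\label{restrict}
\delta(b(\chi))=\theta\circ\chi|_{\tor G}.
\end{equation}

\begin{lemma}\label{param}
The map $b$ is surjective and continuous, and $b(q\circ\lambda)=0$ for every $\lambda\in\Hom(G,\Q)$.
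\end{lemma}

\begin{proof}
Let $x\in k^0(A)$. Then $\iota\circ x\in KK(A,Q)$ induces zero on $K$-theory, so it is zero because $K_*(Q)$ is divisible. By line \eqref{puppe}, $x=e\circ w$ for some $w\in KK(A,D)$. Hence $x=b(w_*)$.

Next, suppose $\chi_n\to 0$ in $\Hom(G,\Q/\Z)$. This says exactly that $\chi(g):=(\chi_n(g))_n$ defines a homomorphism
\[
\chi:G\to\bigoplus_n\Q/\Z=K_1(c_0\otimes D).
\]
By uniqueness, $(p_n\otimes 1_D)\circ\widehat{\chi}=\widehat{\chi_n}$. The class $y=(1\otimes e)\circ\widehat{\chi}\in KK(A,c_0)$ therefore satisfies $p_n\circ y=b(\chi_n)$, and $b(\chi_n)\to 0$ by line \eqref{pimsner}. As its domain is first countable, $b$ is continuous.

Finally, $j\circ\widehat{\lambda}$ induces $q\circ\lambda$, so $b(q\circ\lambda)=e\circ j\circ\widehat{\lambda}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given Proposition \ref{basic}, it remains to show that $\delta$ is surjective, injective and open on $kl^0(A)$ when $A$ satisfies the UCT.

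Let $\psi\in\Hom(\tor G,\Q/\Z)$. As $\Q/\Z$ is divisible, $\theta^{-1}\circ\psi$ extends to a homomorphism $\chi$ on $G$. Then $\delta(b(\chi))=\psi$ by line \eqref{restrict}, so $\delta$ is surjective.

Now let $V$ be a neighborhood of zero in $k^0(A)$. As $b$ is continuous, there is a finitely generated subgroup $H\subseteq G$ such that $b(\chi)\in V$ whenever $\chi|_H=0$. We claim that for $x\in k^0(A)$,
\begin{equation}\label{key}
\delta(x)|_{\tor H}=0\quad\Longrightarrow\quad x\in V.
\end{equation}
Indeed, suppose $\delta(x)|_{\tor H}=0$ and write $x=b(\chi)$. By line \eqref{restrict} and Lemma \ref{theta}, $\chi$ vanishes on $\tor H$. Since $H/\tor H$ is free, $\chi|_H$ lifts to a homomorphism $H\to\Q$. Since $\Q$ is divisible, this lift extends to some $\lambda:G\to\Q$. Then $\chi-q\circ\lambda$ vanishes on $H$, so
\[
x=b(\chi)=b(\chi-q\circ\lambda)\in V,
\]
as claimed.

By line \eqref{key}, the kernel of $\delta$ lies in every neighborhood of zero, that is, in $\overline{\{0\}}$. So $\delta$ is injective on $kl^0(A)$. By line \eqref{key} and surjectivity, $\delta(V)$ contains every $\psi$ that vanishes on the finite group $\tor H$, and these form a neighborhood of zero. So $\delta$ is open on $k^0(A)$, and hence on $kl^0(A)$. The last sentence of the theorem is a restatement of injectivity.
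\end{proof}

The additional statements in \cite[Corollary 3.15]{Willett} follow quickly.

\begin{corollary}\label{dual}
If $A$ satisfies the UCT, then $\delta$ identifies $kl^i(A)$ with the Pontrjagin dual of $\tor K_{1-i}(A)$ as a topological group. If in addition $K^i(A)$ is finitely generated, then $kl^i(A)=k^i(A)=\tor K^i(A)$.
\end{corollary}

\begin{proof}
Take $i=0$. A character $\tor G\to\R/\Z$ sends an element of order $m$ into the finite set $\frac1m\Z/\Z$. So the Pontrjagin dual of $\tor G$ is $\Hom(\tor G,\Q/\Z)$, with the same topology.

By line \eqref{restrict}, the group $\overline{\{0\}}=\ker(\delta)$ is the image under $b$ of $\Hom(G/\tor G,\Q/\Z)$, which is divisible because $G/\tor G$ is torsion-free. If $K^0(A)$ is finitely generated, this forces $\overline{\{0\}}=0$. Then $k^0(A)$ is a countable compact Hausdorff group, so it is finite by Baire's theorem. It contains all of $\tor K^0(A)$, as $\Hom(K_0(A),\Z)$ is torsion-free.
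\end{proof}

\section{Relationship to total $K$-theory}\label{total}

In \cite{Willett}, Theorem \ref{main} is deduced from a result about total $K$-theory. Here we show that the deduction can be run in the other direction.

Put $I_1=\C$, and for $n\geq 2$ let $I_n$ be the mapping cone of the unital map $\C\to M_n(\C)$. An element of $\Hom_\Lambda(\underline{K}(A),\underline{K}(\C))$ is a family $\phi=(\phi_n)_{n\geq 1}$ of degree-preserving homomorphisms
\[
\phi_n:K_*(A\otimes I_n)\to K_*(I_n)
\]
that commutes with the action of all the groups $KK^*(I_n,I_m)$. This group has the topology of pointwise convergence. Define
\[
\underline{\gamma}(x)=\big((x\otimes 1_{I_n})_*\big)_{n\geq 1}\quad\text{for } x\in K^0(A),
\qquad f(\phi)=\phi_1\in\Hom(K_0(A),\Z).
\]
Both maps are natural and continuous (for $\underline{\gamma}$, see Proposition \ref{basic} \eqref{cts}), and $f\circ\underline{\gamma}=\gamma$. The following is a reformulation of \cite[Theorem 3.13]{Willett}.

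\begin{theorem}[Willett]\label{totk}
For every separable $A$, the map $f$ is surjective, and there is a natural isomorphism of topological groups
\[
\Delta:\ker(f)\to\Hom(\tor K_1(A),\Q/\Z)
\]
such that $\Delta\circ\underline{\gamma}=\delta$ on $k^0(A)$.
\end{theorem}

\begin{proof}
Let $G=K_1(A)$ and $G[n]=\{g\in G\mid ng=0\}$. For $n\geq2$, unital embeddings of $M_n(\C)$ into $M_{mn}(\C)$ and into $Q$ induce maps $I_n\to I_{mn}$ and $I_n\to D$ that commute with evaluation at $1$. On $K_1$ they induce the inclusions of $K_1(I_n)=\frac1n\Z/\Z$ into $\frac1{mn}\Z/\Z$ and into $\Q/\Z$. As in line \eqref{bock}, there is a natural exact sequence
\[
K_0(A)\to K_1(A\otimes I_n)\xrightarrow{\ \beta_n\ }G[n]\to 0,
\]
whose first map comes from the class in $KK^1(I_1,I_n)$ of the inclusion $SM_n(\C)\to I_n$.

Let $\phi\in\ker(f)$. As $\phi_1=0$, the map $\phi_n$ vanishes on the image of $K_0(A)$, so it factors through a map $\psi_n:G[n]\to\Q/\Z$. Compatibility of $\phi$ with $I_n\to I_{mn}$ says that $\psi_{mn}$ extends $\psi_n$. Hence there is a unique $\Delta(\phi):\tor G\to\Q/\Z$ such that
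\begin{equation}\label{glue}
\phi_n=\Delta(\phi)\circ\beta_n\quad\text{on }K_1(A\otimes I_n)\text{ for all }n\geq 2.
\end{equation}
The other components of $\phi$ are zero, since $K_0(I_n)=0$ for $n\geq 2$, and the images of the $\beta_n$ cover $\tor G$. Line \eqref{glue} therefore shows that $\Delta$ is natural, injective, and a homeomorphism onto its image. Comparing line \eqref{glue} with Definition \ref{def} through the maps $I_n\to D$ gives $\Delta\circ\underline{\gamma}=\delta$.

It remains to see that $f$ and $\Delta$ are surjective. If $A$ satisfies the UCT, this holds because $f\circ\underline{\gamma}=\gamma$ and $\Delta\circ\underline{\gamma}=\delta$ are surjective, by line \eqref{uct} and Theorem \ref{main}.

In general, choose a separable $A'$ satisfying the UCT with $K_*(A')\cong K_*(A)$ \cite[Corollary 23.10.3]{Blackadar}. Use line \eqref{uct} to lift this isomorphism to $\alpha\in KK(A',A)$. By the five lemma, $\alpha$ induces isomorphisms $K_*(A'\otimes I_n)\to K_*(A\otimes I_n)$ for all $n$, and these commute with the action of the groups $KK^*(I_n,I_m)$. So $\alpha$ identifies the maps $f$ and $\Delta$ for $A$ with those for $A'$, which are surjective.
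\end{proof}

\end{document}
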